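# A SHORT PROOF OF BURDZY'S THEOREM ON NEUMANN NODAL LINES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, based on optional stopping, of Burdzy's theorem locating the nodal line of a second Neumann eigenfunction by means of a mirror coupling.

*AMS subject classification:* 35P99, 60J65. *Key words:* nodal domain, Neumann eigenfunction, mirror coupling, optional stopping.

## 1. Introduction

The theorem discussed in this note grew out of work on Rauch's "hot spots" conjecture, according to which a second Neumann eigenfunction takes its extreme values on the boundary. Burdzy and Werner (1999) disproved the conjecture for planar domains with holes. Couplings of reflecting Brownian motions were used to prove it for obtuse triangles by Bañuelos and Burdzy (1999), and for lip domains by Atar and Burdzy (2004). A proof for smooth simply connected planar domains appears in the preprint of OpenAI (2026).

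Several arguments in this area begin by cutting the domain along the nodal line, and so require some knowledge of where that line is. Symmetry or an explicit formula sometimes gives the answer, and Jerison (2000) treated long thin domains. Burdzy (2002, Theorem 1) found a probabilistic criterion: a set which traps the mirror of a mirror coupling must meet the closure of a specified nodal domain. The journal version of that paper is Atar and Burdzy (2002). The comparison below is with the arXiv text, the only version whose proof we have examined; we know of no different proof elsewhere.

Burdzy enlarges one nodal domain by a small disc and compares the exit times of the two coupled processes. He then derives a contradiction from three facts about mixed Dirichlet–Neumann problems.

(a) The second Neumann eigenvalue is the first mixed eigenvalue of each nodal domain.

(b) The first mixed eigenvalue strictly decreases when the disc is added.

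(c) The survival probabilities in the enlarged domain and in the other nodal domain have long-time asymptotics governed by their first mixed eigenvalues.

The proof given here uses none of (a)–(c), and has no enlarged domain, auxiliary eigenvalue problem or eigenfunction expansion. It rests on a single identity, optional stopping for the given eigenfunction. If the theorem failed, one of the two processes would stay, until the coupling time, in a set where the eigenfunction is bounded below by a positive constant. The coupling would then be so fast that the eigenfunction would have equal values at the two starting points.

The observation that a trapped mirror keeps one process out of a nodal domain is Burdzy's, and Step 1 below is a version of it. The other devices are classical. Step 2 is the probabilistic proof of the strong maximum principle. Bounding an exponential moment of an exit time by a positive solution goes back to Khas'minskii (1959). The last inequality in Step 3 is the usual link between coupling times and eigenvalues; see Wang (1994) and Burdzy and Kendall (2000). Our contribution is to combine these so that the mixed problems are not needed.

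## 2. Mirror couplings and nodal domains

Let $D$ be a bounded planar domain with piecewise smooth boundary. We understand this in the usual sense, in which $D$ is locally the region above a Lipschitz graph. Any bounded Lipschitz domain will do; see also the remark after the proof.

A mirror coupling $(X_t,Y_t)$ is a pair of reflecting Brownian motions in $\overline D$ with the following properties. Before the coupling time $\zeta=\inf\{t\ge 0: X_t=Y_t\}$, the increments of their driving Brownian motions are reflections of each other in the *mirror*
$$K_t=\{z\in\mathbf R^2: |X_t-z|=|Y_t-z|\}.$$
From time $\zeta$ on, $X_t=Y_t$. For the construction see Atar and Burdzy (2004).

Let $\varphi$ be a second Neumann eigenfunction, with $\frac12\Delta\varphi=-\mu\varphi$ and $\mu>0$. Its nodal domains are the components of $\{z\in D:\varphi(z)\ne0\}$. By Courant's theorem there are exactly two, namely $\{z\in D:\varphi(z)>0\}$ and $\{z\in D:\varphi(z)<0\}$. Since $\varphi$ is real analytic in $D$, its zero set has zero area.

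Reflecting Brownian motion $V$, started at any $z\in\overline D$, is a continuous Markov process. Its transition density is the Neumann heat kernel $p_t$, which is continuous on $\overline D\times\overline D$ for $t>0$ (Bass and Hsu (1991)). The relation $\varphi(z)=e^{\mu t}\int_Dp_t(z,w)\varphi(w)\,dw$ therefore shows that $\varphi$ extends continuously to $\overline D$ and that $e^{\mu t}\varphi(V_t)$ is a continuous martingale. Hence, for every bounded stopping time $T$,
$$\varphi(z)=E\big[e^{\mu T}\varphi(V_T)\big].\tag{1}$$

**Theorem 1** (Burdzy (2002)). *Let $A$ be a closed subset of $\overline D$, let $D_1$ be a connected component of $D\setminus A$, and let $x\in D_1$ and $y\in D\setminus D_1$. Suppose that the mirror coupling started at $(x,y)$ almost surely satisfies $K_t\cap D\subset A$ for all $t<\zeta$. Then no nodal domain $B$ of any second Neumann eigenfunction satisfies $x\in\overline B\subset\overline D\setminus A$.*

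**Proof.** Suppose that $B$ is such a nodal domain, and choose the sign of the eigenfunction so that $B=\{z\in D:\varphi(z)<0\}$. Then $\varphi(x)\le0$. Also $B\subset D_1$, because $B\cup\{x\}$ is a connected subset of $D\setminus A$. Let $F$ be the closure of $D\setminus D_1$. This is a compact set containing $y$.

*Step 1. Almost surely, $Y_t\in F$ for all $t<\zeta$.*

The continuous function $g(t,z)=|Y_t-z|-|X_t-z|$ has no zero on the connected set $[0,\zeta)\times D_1$, because the mirror misses $D_1$. Since $g(0,x)>0$, we get $g\ge0$ on $[0,\zeta)\times\overline{D_1}$. But $g(t,Y_t)<0$ for $t<\zeta$, so $Y_t\in\overline D\setminus\overline{D_1}\subset F$.

*Step 2. We have $\varphi>0$ on $F$.*

Each point of $\overline B$ has a neighborhood $U$ which misses $A$ and for which $U\cap D$ is connected. As $U\cap D$ meets $B$, it lies in $D_1$. Thus $F\cap\overline B=\emptyset$.

Start $V$ at $z\in F$ and let $\sigma$ be its hitting time of $\overline B$. Then $\sigma>0$, and $\varphi(V_s)\ge0$ for $s\le\sigma$ by continuity. Choose $t>0$ with $P(\sigma>t)>0$. By (1) with $T=\sigma\wedge t$,
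$$\varphi(z)\ge E[\varphi(V_t);\,\sigma>t]>0.$$
The last inequality is strict because $V_t$ has a density, so that $\varphi(V_t)\neq0$ a.s.

*Step 3. The processes couple too fast.*

Fix $c$ with $0<c<\min_F\varphi$, and let $\tau=\inf\{t\ge0:\varphi(Y_t)\le c\}$. Step 1 gives $\zeta\le\tau$, so by (1),
$$\varphi(y)=E\big[e^{\mu(\tau\wedge t)}\varphi(Y_{\tau\wedge t})\big]\ge c\,E\,e^{\mu(\zeta\wedge t)}.$$
By monotone convergence, $E\,e^{\mu\zeta}<\infty$. Now apply (1) with $T=t$ to both processes. Since $X_t=Y_t$ on $\{\zeta\le t\}$,
$$0<\varphi(y)-\varphi(x)=e^{\mu t}E[\varphi(Y_t)-\varphi(X_t)]\le2\|\varphi\|_\infty\,E\big[e^{\mu\zeta};\,\zeta>t\big].$$
The right-hand side tends to $0$ as $t\to\infty$, a contradiction. ∎

**Remark.** The rule relating the increments of $X$ and $Y$ was never used. The proof applies in any dimension, with $K_t$ the bisecting hyperplane, to any two reflecting Brownian motions which stay together after they meet. The pair need not be Markov. Boundary regularity entered only through the facts listed before the theorem and the local connectedness used in Step 2. The proof therefore also applies to domains with cusps whenever those properties hold.

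The following example shows that the closure in the theorem is needed, and where the proof uses it.

**Example 1.** Let $D=(-1,1)\times(0,1)$, so that $\varphi(z_1,z_2)=\sin(\pi z_1/2)$ and $\mu=\pi^2/8$. Take $x=(-\frac12,\frac12)$ and $y=(\frac12,\frac12)$. By symmetry the mirror remains the vertical axis, so the hypothesis holds with $A=\{0\}\times[0,1]$. The nodal domain $B=(-1,0)\times(0,1)$ contains $x$ and misses $A$; only its closure meets $A$. Step 1 remains valid, but now $\min_F\varphi=0$. The last display of the proof shows that $E\,e^{\mu\zeta}=\infty$ in this case.
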